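\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The converse of Seeley's theorem]{Complex interpolation of fractional domains and the converse of Seeley's theorem}
\author{Claude}
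\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Seeley, the fractional domains of a sectorial operator with bounded imaginary powers form a complex interpolation scale. On Hilbert spaces the converse is true. We show that it fails on $L^p$ for every $p\in(1,\infty)\setminus\{2\}$, even for $\cR$-sectorial operators of angle zero. The same construction yields operators on $L^p$ whose angle of $H^\infty$-calculus exceeds their angle of sectoriality. We then find the sharp estimate for imaginary powers which the interpolation property does imply in a general Banach space. Finally, we prove that Sobolev and Bessel-potential spaces with values in a Banach space $X$ form a complex interpolation scale only if $X$ has UMD.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Seeley \cite{Se71} describes the fractional domains of a sectorial operator $A$ on a Banach space $X$. If the imaginary powers $A^{is}$, $s\in\R$, are bounded, then
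\begin{equation}\label{eq:S}
[X,D(A)]_\theta=D(A^\theta)
\end{equation}
for every $\theta\in(0,1)$, where $[\cdot,\cdot]_\theta$ is the complex method. On Hilbert spaces there is a strong converse, due to Yagi \cite{Ya} and McIntosh \cite{Mc}, see also \cite{AMN}. There \eqref{eq:S} for a single $\theta$ implies that $A$ has bounded imaginary powers and even a bounded $H^\infty$-calculus. Moreover, the angle $\omega_{H^\infty}(A)$ of this calculus equals the angle of sectoriality $\omega(A)$.

Cowling, Doust, McIntosh \& Yagi \cite{CDMY} examined which of these facts survive in Banach spaces. They found that on $L^p$ bounded imaginary powers do not give an $H^\infty$-calculus. Kalton, Kunstmann \& Weis \cite{KKW} characterized the calculus by fractional domains, under an $\cR$-boundedness hypothesis and with a randomized interpolation method in place of the complex one. To our knowledge, it has remained undecided whether Seeley's theorem itself has a converse outside Hilbert spaces.\smallskip

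In applications \eqref{eq:S} is often the goal and imaginary powers are only the tool. Meyries \& Veraar \cite{MV} obtain the complex interpolation of the weighted vector-valued spaces $H^{s,p}(\R^d,w;X)$ by applying the chain
$$X\text{ has UMD}\ \Longrightarrow\ H^\infty\text{-calculus}\ \Longrightarrow\ \text{bounded imaginary powers}\ \Longrightarrow\ \text{interpolation}$$
to the operator $1-\Delta$. Their multiplier theorem for the half-space was designed to carry this over to spaces with boundary conditions, as in \cite{Se72}, and so to identify the fractional domains of the time derivative. For the half-line this was done in \cite{LMV}. For the unweighted Laplacian the first two arrows can be reversed, by a theorem of Guerre-Delabri\`ere \cite{GD}. The present paper is about the third arrow.\smallskip

Our main theorem, proved in Section \ref{sec:choices}, says that for general operators it cannot be reversed.

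\begin{theorem}\label{thm:1}
Let $p\in(1,\infty)\setminus\{2\}$. Let $X$ be $L^p(0,1)$, or any Banach space with a complemented subspace isomorphic to $\ell^p$.
\begin{enumerate}[\rm (a)]
\item There is an $\cR$-sectorial operator $A$ on $X$ with $\omega_{\cR}(A)=0$ such that
\begin{equation}\label{eq:scale}
[D(A^{\alpha_0}),D(A^{\alpha_1})]_\theta=D(A^{(1-\theta)\alpha_0+\theta\alpha_1}),\qquad 0\le\alpha_0<\alpha_1,\quad \theta\in(0,1),
\end{equation}
while $A^{is}$ is unbounded for every real $s\neq0$.
\item Let $\Gamma$ be a countable subgroup of $\R$ with $1\in\Gamma$. There is a sectorial operator $A$ on $X$ with $\omega(A)=0$ for which \eqref{eq:S} holds if and only if $\theta\in\Gamma\cap(0,1)$.
\end{enumerate}
\end{theorem}

The hypothesis on $X$ covers all infinite-dimensional $L^p$-spaces, the Bessel-potential spaces built on them, and the Schatten class $S^p$. By \cite{We}, the operator in (a) has maximal regularity if $X=L^p$. With $\Gamma=\frac12\Z$, part (b) shows that the square root may be the only fractional power with the expected domain.

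The remaining assertion of the Hilbert space theory is the equality of the angles. The question whether it holds in Banach spaces goes back to \cite{CDMY}. Kalton \cite{Ka} gave a counterexample on a specially built space, and Kalton, Lorist \& Weis \cite{KLW} found one on a closed subspace of $L^p$. As far as we know, the case of $L^p$ itself was left open. Our construction settles it.

\begin{theorem}\label{thm:2}
Let $X$ be as in Theorem \ref{thm:1} and let $a\in(0,\pi)$. There is a sectorial operator $A$ on $X$ with a bounded $H^\infty$-calculus such that $\omega(A)=0$ and $\omega_{H^\infty}(A)=a$.
\end{theorem}

Something does remain of Yagi's converse. For an arbitrary sectorial operator, $\|A^{is-\eps}\|$ is only known to be $O(1/\eps)$ as $\eps\searrow0$. We show in Section \ref{sec:growth} that \eqref{eq:S} forces a growth slower than every power of $1/\eps$, and we find the exact rate.

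\begin{theorem}\label{thm:3}
Let $A$ be a sectorial operator on a Banach space $X$ which satisfies \eqref{eq:S} for all $\theta\in(0,1)$.
\begin{enumerate}[\rm (a)]
\item There is $C>0$ such that
$$\|A^{is-\eps}\|\le C\exp\big(C|s|\sqrt{\log(1/\eps)}\big),\qquad s\in\R,\quad 0<\eps\le\tfrac12.$$
\item If $A^{iT}$ and $A^{-iT}$ are bounded for one $T>0$, then $A$ has bounded imaginary powers.
\item The rate in {\rm (a)} is optimal. There are a {\rm UMD} space $X$, such an operator $A$ on $X$ and $c>0$ with
$$\|A^{i-\eps}\|\ge c\exp\big(c\sqrt{\log(1/\eps)}\big),\qquad 0<\eps\le\tfrac12.$$
\end{enumerate}
\end{theorem}

For the vector-valued Laplacian the situation is better: the whole chain can be reversed, and one value of $\theta$ is enough. The sufficiency of UMD in the next theorem is \cite[Propositions 3.2 and 3.7]{MV}. The necessity is proved in Section \ref{sec:UMD}.

\begin{theorem}\label{thm:4}
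Let $X$ be a Banach space. Fix $p\in(1,\infty)$, $w\in A_p$, $s_0<s_1$ and $\theta\in(0,1)$, and put $s=(1-\theta)s_0+\theta s_1$. Then
$$[H^{s_0,p}(\R^d,w;X),H^{s_1,p}(\R^d,w;X)]_\theta=H^{s,p}(\R^d,w;X)$$
holds if and only if $X$ has {\rm UMD}. This remains true if any of the three spaces whose smoothness lies in $\N_0$ is replaced by the corresponding Sobolev space.
\end{theorem}

The argument is local, so boundary conditions do not affect it. Let $w_\gamma(t)=|t|^\gamma$, and let the subscript $0$ indicate that the trace at the origin vanishes whenever it exists. The identity below is proved in \cite{LMV} for UMD spaces.

\begin{corollary}\label{cor:bc}
Fix $p\in(1,\infty)$, $\gamma\in(-1,p-1)$ and $\theta\in(0,1)\setminus\{\frac{1+\gamma}p\}$. Then
$$[L^p(\R_+,w_\gamma;X),W^{1,p}_0(\R_+,w_\gamma;X)]_\theta=H^{\theta,p}_0(\R_+,w_\gamma;X)$$
holds only if $X$ has {\rm UMD}.
\end{corollary}

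We now describe the ideas behind the proofs.\smallskip

For the Theorems \ref{thm:1} and \ref{thm:2} no interpolation space has to be computed. We start from an operator $A_0$ with bounded imaginary powers and set $A=A_0e^B$, where $B$ commutes with $A_0$. Then
$$A^z=A_0^z\,e^{zB}.$$
If $e^{zB}$ is bounded exactly for real $z$, then $A$ has the same fractional domains as $A_0$ but unbounded imaginary powers. The difficulty is to keep $A$ sectorial. For this, $B$ has to be quasinilpotent on each spectral block of $A_0$, although it is large on the whole space. We achieve this with a sum of two norms. One of them dominates on single blocks, and the other dominates on vectors spread over many blocks. If one is an $L^p$-norm and the other an $L^2$-norm, then the resulting space is complemented in $L^p$, by results of Rosenthal \cite{Ro} and Johnson, Maurey, Schechtman \& Tzafriri \cite{JMST}.

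Two ingredients of this construction are known in other forms. Block diagonal operators are a standard source of counterexamples, see \cite{BC,KL}. Intersections of Lebesgue spaces were used to separate spectral and growth bounds by Greiner, Voigt \& Wolff \cite{GVW}, and in connection with imaginary powers by Haase \cite{Ha03}.\smallskip

The estimate in Theorem \ref{thm:3} comes from a three lines theorem in the imaginary direction. Under \eqref{eq:S}, the function $s\mapsto\log\|A^{is-\eps}\|$ is convex up to a quadratic error which does not depend on $\eps$. The optimality is seen from translations on a Lebesgue space with variable exponent. Their norm is governed by the first derivative of the exponent, whereas the constants in \eqref{eq:S} only depend on the second derivative.

For Theorem \ref{thm:4} we take an analytic function $F$ which nearly realizes the interpolation norm of $f=F(\theta)$. On each single frequency, $F(\theta+i\tau)$ agrees up to $O(\tau)$ with an imaginary power of the Laplacian applied to $f$. Bourgain's transference \cite{Bo}, in the form used in \cite{GD}, turns imaginary powers into martingale transforms. It involves a number of frequencies which is independent of $\tau$, so the error disappears as $\tau\to0$.\smallskip

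Section \ref{sec:prel} collects the background. The operators on $L^p$ are constructed in Section \ref{sec:Lp}. Section \ref{sec:growth} treats the growth of imaginary powers, and Section \ref{sec:UMD} the vector-valued function spaces.\smallskip

\textbf{Notations.} All Banach spaces are complex. The letters $C$ and $c$ stand for positive constants which may change from line to line. We write $\N_0=\{0,1,2,\dots\}$ and $p'=p/(p-1)$. The circle $\T=\R/2\pi\Z$ carries the normalized measure. The norm of an unbounded operator is $\infty$.

\section{Preliminaries}\label{sec:prel}

\subsection{Sectorial operators}\label{sec:sect}
General references are \cite{Ha06} and \cite[Chapter 10]{HNVW2}. Let $\Sigma_\omega=\{\lambda\ne0:|\arg\lambda|<\omega\}$. In this paper a sectorial operator is a densely defined, boundedly invertible operator $A$ such that, for some $\omega\in(0,\pi)$, its spectrum lies in $\overline{\Sigma_\omega}$ and
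\begin{equation}\label{eq:res}
\{\lambda(\lambda-A)^{-1}:\lambda\notin\overline{\Sigma_\omega}\}
\end{equation}
is bounded. The infimum of these $\omega$ is $\omega(A)$.

The powers $A^z$ are bounded and holomorphic in $z$ for $\Re z<0$. For $\alpha\ge0$ we give $D(A^\alpha)$ the norm $\|A^\alpha x\|$. Balakrishnan's formula and the Dunford integral show that
\begin{equation}\label{eq:trivial}
\|A^{-\eps}\|\le C,\qquad \|A^{is-\eps}\|\le C\eps^{-1}e^{\pi|s|},\qquad s\in\R,\quad 0<\eps\le\tfrac12.
\end{equation}
One says that $A$ has bounded imaginary powers if $\sup_{|s|\le1}\|A^{is}\|<\infty$. In this case \eqref{eq:scale} holds, see \cite[Theorem 1.15.3]{Tr}. This is the form of Seeley's theorem that we use.

For $\sigma\in(\omega(A),\pi)$, the operator $A$ has a bounded $H^\infty(\Sigma_\sigma)$-calculus if $\|f(A)\|\le C\|f\|_\infty$ for all bounded holomorphic $f$ on $\Sigma_\sigma$ with polynomial decay at $0$ and $\infty$. This implies
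\begin{equation}\label{eq:HinfBIP}
\|A^{is}\|\le Ce^{\sigma|s|},\qquad s\in\R.
\end{equation}
The infimum of these $\sigma$ is $\omega_{H^\infty}(A)$.

Our examples are direct sums. Suppose $A_N$ are sectorial operators on finite-dimensional spaces $X_N$, with uniform bounds for \eqref{eq:res} and for $A_N^{-1}$. Then $A=\bigoplus_NA_N$, with its maximal domain, is sectorial on $(\bigoplus_NX_N)_{\ell^p}$ for $p<\infty$. Moreover $A^z=\bigoplus_NA_N^z$, again with maximal domain. For $\Re z<0$ this is read off from the Dunford integral, and the general case follows from $A^z=A^kA^{z-k}$ with an integer $k>\Re z$.

\subsection{Complex interpolation}
For an interpolation couple $(E_0,E_1)$ let $\F(E_0,E_1)$ be Calder\'on's space of bounded analytic functions on the strip $0\le\Re z\le1$, as in \cite[Section 4.1]{BL}. Its norm is
$$\|F\|_\F=\max_{j=0,1}\sup_{t\in\R}\|F(j+it)\|_{E_j}.$$
The space $[E_0,E_1]_\theta$ consists of the values $F(\theta)$ and carries the quotient norm. Vertical translations are isometries of $\F(E_0,E_1)$. Finite sums of functions $e^{\delta z^2+\lambda z}x$ with $\delta>0$, $\lambda\in\R$ and $x\in E_0\cap E_1$ form a dense subspace $\F_0$, see \cite[Lemma 4.2.3]{BL}. By the closed graph theorem, all equalities of spaces in this paper hold with equivalent norms.

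\subsection{$\cR$-boundedness and UMD}\label{sec:Rbdd}
Let $(r_k)$ be a Rademacher sequence on a probability space $\Omega$. A set $\mathcal T$ of operators on $X$ is $\cR$-bounded if
$$\Big\|\sum_kr_kT_kx_k\Big\|_{L^2(\Omega;X)}\le C\Big\|\sum_kr_kx_k\Big\|_{L^2(\Omega;X)}$$
for all finite families $T_k\in\mathcal T$ and $x_k\in X$. The best $C$ is denoted by $\cR(\mathcal T)$. Asking \eqref{eq:res} to be $\cR$-bounded defines $\cR$-sectoriality and the angle $\omega_\cR(A)$. We need the following facts from \cite[Chapter 8]{HNVW2}.
\begin{enumerate}[(a)]
\item $\cR$-bounds are subadditive. Multiplying the operators by scalars of modulus at most one increases them at most by a factor $2$.
\item The exponent $2$ may be replaced by any $p\in[1,\infty)$. Hence uniform $\cR$-bounds pass to $\ell^p$-sums.
\item If $X$ has nontrivial type, then $\cR$-boundedness passes to adjoints.
\end{enumerate}

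A Banach space $X$ has UMD if $X$-valued martingale differences are unconditional in $L^p$ for some, equivalently all, $p\in(1,\infty)$. For $m\in\Z^n\setminus\{0\}$ let $k(m)$ be the largest $k$ with $m_k\neq0$. For signs $\epsilon_1,\dots,\epsilon_n$ and a trigonometric polynomial $u:\T^n\to X$ with mean zero put
$$T_\epsilon u(t)=\sum_{m\ne0}\epsilon_{k(m)}\wh u(m)e^{im\cdot t}.$$
This is the martingale transform for the filtration generated by the coordinates. If
\begin{equation}\label{eq:UMD}
\|T_\epsilon u\|_{L^p(\T^n;X)}\le C\|u\|_{L^p(\T^n;X)}
\end{equation}
with $C$ independent of $n$, $\epsilon$ and $u$, then $X$ has UMD. Indeed, by density \eqref{eq:UMD} covers all Paley--Walsh martingales, and these suffice by \cite[Theorem 4.2.5]{HNVW1}.

\subsection{Weighted function spaces}
We use the definitions of \cite{MV}. For a Muckenhoupt weight $w\in A_p$, the dual weight $w'=w^{-1/(p-1)}$ lies in $A_{p'}$. The Schwartz class $\mathscr S(\R^d)$ embeds continuously into $L^p(\R^d,w)$ and $L^{p'}(\R^d,w')$. With $J^s=(1-\Delta)^{s/2}$, the space $H^{s,p}(\R^d,w;X)$ consists of the $X$-valued tempered distributions $f$ with $J^sf\in L^p(\R^d,w;X)$. For $k\in\N_0$, the space $W^{k,p}(\R^d,w;X)$ consists of those $f$ whose derivatives up to order $k$ lie in $L^p(\R^d,w;X)$. Both carry their natural norms. On the half-line, the $H$-spaces are defined by restriction.

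\section{Sectorial operators on $L^p$}\label{sec:Lp}

\subsection{Intersections of $L^p$ and $L^2$}
For $2<p<\infty$, the space $L^p(0,\infty)\cap L^2(0,\infty)$ is isomorphic to $L^p(0,1)$. This result of \cite{JMST}, which builds on \cite{Ro}, can be found in \cite[Theorem 2.f.1]{LT}. We need a weighted version.

\begin{lemma}\label{lem:Ros}
Let $2<p<\infty$. Let $M$ be $\T\times\N_0$ or $\N_0\times\N_0$, with its natural measure $\mu$. Let $u$ and $v$ be positive functions of the second variable. Then the space of all $f$ on $M$ with
$$\|uf\|_{L^p(\mu)}+\|vf\|_{L^2(\mu)}<\infty$$
is isomorphic to a complemented subspace of $L^p(0,1)$.
\end{lemma}

\begin{proof}
Put $\rho=(u^p/v^2)^{1/(p-2)}$ and $d\nu=(u/\rho)^pd\mu=(v/\rho)^2d\mu$. Then $f\mapsto\rho f$ is an isometry onto $L^p(\nu)\cap L^2(\nu)$. Identify the circles, or the atoms, of $(M,\nu)$ with disjoint intervals in $(0,\infty)$ of the same measure. Restriction to their union, followed in the atomic case by averaging over each interval, is a projection which is contractive on $L^p$ and on $L^2$.
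\end{proof}

\subsection{The construction}
Let $c_{00}$ be the space of finitely supported sequences on $\N_0$, with unit vectors $e_j$. We call a linear map $B$ on $c_{00}$ strictly triangular if
$$Be_j=\sum_{i<j}b_{ij}e_i,\qquad j\in\N_0.$$
Every power series in such a map is well defined on $c_{00}$. For a linear map $T$ on $c_{00}$, we write $\|T\|_r\in[0,\infty]$ for its norm with respect to $\ell^r$.

The next proposition places no restriction at all on the size of $B$.

\begin{proposition}\label{prop:main}
Let $p$ and $X$ be as in Theorem \ref{thm:1}, let $r\in\{2,\max\{p,p'\}\}$, and let $B$ be strictly triangular. Then there are sectorial operators $A_0$ and $A$ on $X$ with the following properties.
\begin{enumerate}[\rm (i)]
\item $\omega(A_0)=\omega(A)=0$. If $r>2$, then $A$ is $\cR$-sectorial with $\omega_\cR(A)=0$.
\item $A_0$ has bounded imaginary powers.
\item For $\alpha>0$, one has $D(A^\alpha)=D(A_0^\alpha)$ if and only if $\|e^{\alpha B}\|_r$ and $\|e^{-\alpha B}\|_r$ are finite.
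\item There is $c>0$ with $\|A^{is}\|\ge c\|e^{isB}\|_r$ for all $s\in\R$.
\item If $r=2$ and $\|B\|_2<\sigma<\pi$, then $A$ has a bounded $H^\infty(\Sigma_\sigma)$-calculus.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to Step 5 we assume $p>2$, so that $r\in\{2,p\}$. Let $\tilde r$ be the other element of $\{2,p\}$.

\emph{Step 1.} We first make $B$ quasinilpotent by means of a weight. Choose recursively numbers $\kappa_j\ge2^j$ such that
$$\sum_{i<j}\kappa_i|b_{ij}|\le2^{-j}\kappa_j,\qquad j\in\N_0.$$
Write $\kappa u=(\kappa_ju_j)_j$ and $\beta_k=2^{-k(k-1)/2}$. We claim that $\|\kappa B^ke_j\|_{\ell^1}\le\beta_k2^{-j}\kappa_j$ for $k\ge1$. For $k=1$ this is the choice of $\kappa$. Since $B^ke_i=0$ for $i<k$, the induction step is
$$\|\kappa B^{k+1}e_j\|_{\ell^1}\le\sum_{k\le i<j}|b_{ij}|\,\beta_k2^{-i}\kappa_i\le\beta_k2^{-k}2^{-j}\kappa_j=\beta_{k+1}2^{-j}\kappa_j.$$
Summation over $j\ge1$ gives $\|\kappa B^ku\|_{\ell^1}\le\beta_k\|\kappa u\|_{\ell^\infty}$ for $k\geq 1$. In particular,
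\begin{equation}\label{eq:qn}
\|\kappa B^ku\|_{\ell^{\tilde r}}\le\beta_k\|\kappa u\|_{\ell^{\tilde r}},\qquad u\in c_{00},\quad k\in\N_0.
\end{equation}

\emph{Step 2.} Let $Y$ be the space of finitely supported sequences $y=(y_n)_{n\ge0}$ in $c_{00}$. We give it the norm $\|y\|=\|y\|'+\|y\|''$, where
$$\|y\|'=\Big\|\sum_ne^{int}y_n\Big\|_{L^r(\T;\ell^r)},\qquad \|y\|''=\Big(\sum_n\|\kappa y_n\|_{\ell^{\tilde r}}^{\tilde r}\Big)^{1/\tilde r}.$$
Let $Z_N$ be the subspace of those $y$ with $y_n(j)=0$ whenever $n>N$ or $j>N$, and put
$$Z=\Big(\bigoplus_{N\ge0}Z_N\Big)_{\ell^p}.$$

By Parseval's identity, $Y$ is a subspace of one of the spaces in Lemma \ref{lem:Ros}. Here $M=\T\times\N_0$ if $r=p$, and $M=\N_0\times\N_0$ if $r=2$. The $Z_N$ are uniformly complemented in that space. For $r=2$ one uses coordinate projections, and for $r=p$ one also uses the theorem of M.~Riesz. Hence the $Z_N$ are uniformly isomorphic to uniformly complemented subspaces of $L^p(0,1)$. Each finite-dimensional subspace of $L^p(0,1)$ is contained in a subspace which is $2$-isomorphic to some $\ell^p_m$. It follows that $Z$ is isomorphic to a complemented subspace of $\ell^p$.

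\emph{Step 3.} Let $B$ act on $Y$ entrywise, and define
$$A_0y=(2^ny_n)_n,\qquad G(z)y=(e^{zB}y_n)_n,\qquad A=A_0G(1).$$
These maps commute and leave each $Z_N$ invariant. Since $B$ is nilpotent on $Z_N$, there we have
\begin{equation}\label{eq:powers}
A^z=G(z)A_0^z,\qquad z\in\C.
\end{equation}
For real $s$, the map $A_0^{is}$ multiplies $y_n$ by $2^{ins}$. It acts on $\sum_ne^{int}y_n$ as a translation, so it is an isometry of $Y$. We claim that the norm of $G(z)$ on $Y$ satisfies
\begin{equation}\label{eq:G}
\|e^{zB}\|_r\le\|G(z)\|\le\max\big\{\|e^{zB}\|_r,\,e^{|z|}\big\}.
\end{equation}
For the upper bound, treat the two norms separately and use \eqref{eq:qn}. For the lower bound, take $y=(u,\dots,u,0,\dots)$ with $L$ copies of $u\in c_{00}$. Then
$$\|y\|=a_L\|u\|_{\ell^r}+L^{1/\tilde r}\|\kappa u\|_{\ell^{\tilde r}},\qquad a_L=\Big\|\sum_{n<L}e^{int}\Big\|_{L^r(\T)}\ge cL^{1-1/r},$$
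and the same formula holds for $G(z)y$ with $e^{zB}u$ in place of $u$. Because $\frac1r+\frac1{\tilde r}=\frac12+\frac1p<1$, we have $L^{1/\tilde r}/a_L\to0$. Letting $L\to\infty$ proves the claim.

\emph{Step 4.} We turn to the resolvent. Let $P_n$ be the projection of $Y$ onto the $n$-th entry, with $P_n=0$ for $n<0$, and let $P^m=\sum_{n\le m}P_n$. As $\kappa_j\ge2^j$, we have
$$\|P_ny\|'\le\|y_n\|_{\ell^1}\le2\|P_ny\|''.$$
Together with \eqref{eq:qn} this gives
\begin{equation}\label{eq:block}
\|B^kP_ny\|\le3\beta_k\|y\|'',\qquad k,n\in\N_0.
\end{equation}
In particular, $A^{-1}=\sum_n2^{-n}e^{-B}P_n$ is bounded on $Y$.

Fix $\omega\in(0,\pi)$ and $\lambda\notin\overline{\Sigma_\omega}$. Choose $m\in\Z$ with $2^m\le|\lambda|<2^{m+1}$. For $|\zeta|\le\omega/2$ we have $|\lambda-2^ne^\zeta|\ge c_\omega(|\lambda|+2^n)$. On this disc the function
$$\frac{\lambda}{\lambda-2^ne^\zeta}-\one_{\{n\le m\}}$$
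is therefore holomorphic and bounded by $C_\omega2^{-|n-m|}$. We expand it in a Taylor series, substitute $B$ for $\zeta$, and write $n=m+l$. By Cauchy's estimate,
\begin{equation}\label{eq:resolvent}
\lambda(\lambda-A)^{-1}=P^m+\sum_{l\in\Z}\sum_{k\ge0}c_{l,k}(\lambda)\,B^kP_{m+l},\qquad |c_{l,k}(\lambda)|\le C_\omega2^{-|l|}(2/\omega)^k.
\end{equation}
The $P^m$ are uniformly bounded by the theorem of M.~Riesz, and $\sum_k(2/\omega)^k\beta_k<\infty$. Thus \eqref{eq:block} shows that \eqref{eq:resolvent} is bounded on $Y$, uniformly in $\lambda$. The same argument with $B=0$ applies to $A_0$.

Now let $r=p$. Then $\|\cdot\|''$ is a Hilbert norm, so the $P^m$ are $\cR$-bounded for it. They are also $\cR$-bounded for $\|\cdot\|'$, because they arise from one Riesz projection by conjugation with unimodular functions. Next, $Y$ is a subspace of $L^p\oplus L^2$ and so has type $2$. For finite families $y^\nu\in Y$ and $n_\nu\in\N_0$, we obtain from \eqref{eq:block} that
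\begin{align*}
\Big\|\sum_\nu r_\nu B^kP_{n_\nu}y^\nu\Big\|_{L^2(\Omega;Y)}&\le C\Big(\sum_\nu\|B^kP_{n_\nu}y^\nu\|^2\Big)^{1/2}\\
&\le C\beta_k\Big(\sum_\nu(\|y^\nu\|'')^2\Big)^{1/2}\le C\beta_k\Big\|\sum_\nu r_\nu y^\nu\Big\|_{L^2(\Omega;Y)}.
\end{align*}
The last step is the orthogonality of the $r_\nu$ in the Hilbert norm. Hence $\cR\{B^kP_n:n\in\N_0\}\le C\beta_k$. By Section \ref{sec:Rbdd}(a), the operators \eqref{eq:resolvent} form an $\cR$-bounded set.

\emph{Step 5.} We keep the names $A_0$, $A$ and $G(z)$ for the direct sums on $Z$ of the restrictions to the $Z_N$. The $Z_N$ exhaust $Y$, so \eqref{eq:G} also holds on $Z$. Assertion (i) follows from Step 4 and the Sections \ref{sec:sect} and \ref{sec:Rbdd}(b). Since $A_0^{is}$ is an isometry, we get (ii), and (iv) follows from \eqref{eq:powers} and \eqref{eq:G}.

The equality $D(A^\alpha)=D(A_0^\alpha)$ means that $\|A^\alpha y\|$ and $\|A_0^\alpha y\|$ are equivalent on $Z_N$, uniformly in $N$. By \eqref{eq:powers}, this says that $G(\alpha)$ and $G(-\alpha)$ are bounded. So \eqref{eq:G} gives (iii).

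For (v), let $r=2$ and let $f$ be bounded and holomorphic on $\Sigma_\sigma$. Then $f(2^ne^\zeta)=\sum_kd_{n,k}\zeta^k$ for $|\zeta|<\sigma$, with $|d_{n,k}|\le\sigma^{-k}\|f\|_\infty$. On $Z_N$ we have
$$f(A)y=\sum_{k\ge0}(d_{n,k}B^ky_n)_n.$$
Since $\|y\|'=(\sum_n\|y_n\|_{\ell^2}^2)^{1/2}$, multiplying the entries $y_n$ by scalars of modulus at most one is a contraction on $Y$. Therefore
$$\|f(A)\|\le\|f\|_\infty\sum_{k\ge0}\sigma^{-k}\big(\|B\|_2^k+\beta_k\big)\le C\|f\|_\infty.$$

\emph{Step 6.} If $p<2$, carry out the construction for $p'$ and pass to $Z^*=(\bigoplus_NZ_N^*)_{\ell^p}$ and the adjoint operators. This space is isomorphic to a complemented subspace of $\ell^p$. The identity \eqref{eq:powers}, whose factors commute, is preserved, and so are all operator norms used in Step 5. The $\cR$-bounds are preserved by Section \ref{sec:Rbdd}(c).

In either case we have obtained the operators on a complemented subspace of $X$. Extending $A_0$ and $A$ by the identity on a complement does not affect (i)--(v).
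\end{proof}

\subsection{Three choices of the matrix}\label{sec:choices}
Let $S$ be the backward shift on $c_{00}$, that is, $(Su)_j=u_{j+1}$. For $\varphi$ holomorphic on the unit disc one has
\begin{equation}\label{eq:shift}
\sup_{|\zeta|<1}|\varphi(\zeta)|\le\|\varphi(S)\|_r.
\end{equation}
Indeed, let $u^J=(1,\zeta,\dots,\zeta^J,0,\dots)$. Then $\varphi(S)u^J$ tends coordinatewise to $\varphi(\zeta)(\zeta^j)_j$ as $J\to\infty$, and Fatou's lemma applies.

We also use the Marcinkiewicz multiplier theorem for $\Z$ in the following form, see \cite[Theorem 1.3]{Bl}. If $m$ is $C^1$ on $\T\setminus\{0,\pi\}$ and $|m(t)|+|\sin t|\,|m'(t)|$ is bounded, then convolution with the Fourier coefficients of $m$ is bounded on $\ell^r(\Z)$ for all $r\in(1,\infty)$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
(a) Apply Proposition \ref{prop:main} with $r=\max\{p,p'\}$ and
$$B=2i\sum_{k\text{ odd}}\frac{S^k}{k},\qquad\text{so that}\qquad e^{zB}=\varphi_z(S),\quad \varphi_z(\zeta)=\Big(\frac{1+\zeta}{1-\zeta}\Big)^{iz}.$$
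For real $\alpha$ we have $|\varphi_\alpha|\le e^{\pi|\alpha|/2}$ and $(1-\zeta^2)\varphi_\alpha'=2i\alpha\varphi_\alpha$. So the multiplier theorem applies to the boundary function of $\varphi_\alpha$. As $\varphi_\alpha(S)$ is a compression of the transpose of the corresponding convolution, $\|e^{\alpha B}\|_r$ is finite.

By (iii), $D(A^\alpha)=D(A_0^\alpha)$ for all $\alpha>0$. Now \eqref{eq:scale} follows from (ii) and Seeley's theorem for $A_0$. For real $s\neq0$, the function $\varphi_{is}(\zeta)=(\frac{1+\zeta}{1-\zeta})^{-s}$ is unbounded on the disc. By \eqref{eq:shift} and (iv), $A^{is}$ is unbounded.

(b) Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ and define measures on $\R$ by
$$\nu=\sum_{k\ge1}4^{-k}e^{-|\gamma_k|}\delta_{\gamma_k},\qquad \mu=\sum_{n\ge0}\nu^{*n}.$$
Then $\mu$ is carried by $\Gamma$, it has an atom at each point of $\Gamma$, and $\int e^{|x|}\,d\mu\le\sum_n3^{-n}<\infty$. From $\nu*\mu\le\mu$ we get $\delta_\gamma*\mu\le C_\gamma\mu$ for every $\gamma\in\Gamma$.

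Identify $c_{00}$ with the space of polynomials by sending $e_j$ to the $j$-th orthonormal polynomial of $\mu$. The $\ell^2$-norm becomes the norm of $L^2(\mu)$. The map $B=d/dx$ is strictly triangular, and $e^{\alpha B}f=f(\cdot+\alpha)$. For real $\alpha$ this gives
$$\|e^{\alpha B}f\|_{L^2(\mu)}=\|f\|_{L^2(\delta_\alpha*\mu)}.$$
Hence $\|e^{\alpha B}\|_2<\infty$ for $\alpha\in\Gamma$.

Conversely, suppose $\|e^{\alpha B}\|_2<\infty$. The measure $\mu+\delta_\alpha*\mu$ has an exponential moment, so the polynomials are dense in its $L^2$-space. Approximating $\one_{\{\alpha\}}$, we find $\mu(\{0\})\le C\mu(\{\alpha\})$. Therefore $\alpha\in\Gamma$.

Apply Proposition \ref{prop:main} with $r=2$. Since $1\in\Gamma$, we have $D(A)=D(A_0)$. Thus $[X,D(A)]_\theta=D(A_0^\theta)$ for every $\theta\in(0,1)$. By (iii), this space equals $D(A^\theta)$ exactly when $\theta\in\Gamma$.
\end{proof}

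\begin{proof}[Proof of Theorem \ref{thm:2}]
Apply Proposition \ref{prop:main} with $r=2$ and $B=aS$. By (i) and (v), $\omega(A)=0$ and $\omega_{H^\infty}(A)\le a$. By (iv) and \eqref{eq:shift},
$$\|A^{is}\|\ge c\sup_{|\zeta|<1}|e^{ias\zeta}|=ce^{a|s|},\qquad s\in\R.$$
In view of \eqref{eq:HinfBIP}, this forces $\omega_{H^\infty}(A)\ge a$.
\end{proof}

\begin{remark}
For an operator on $L^p$ with a bounded $H^\infty$-calculus one has $\omega_\cR(A)=\omega_{H^\infty}(A)$, see \cite[Theorem 5.3]{KW}. So Theorem \ref{thm:2} also separates $\omega(A)$ from $\omega_\cR(A)$ on $L^p$. For $a>\frac\pi2$, the operator $A$ has a bounded $H^\infty$-calculus and $-A$ generates a bounded analytic semigroup of angle $\frac\pi2$. Nevertheless, by \cite{We}, it does not have maximal regularity.
\end{remark}

\section{Growth of imaginary powers}\label{sec:growth}

\subsection{A convexity estimate}
Let $A$ be as in Theorem \ref{thm:3}, with $X\neq\{0\}$. For $\eps\in(0,\frac12]$ consider the continuous function
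$$h_\eps(s)=\log\|A^{is-\eps}\|,\qquad s\in\R.$$

\begin{lemma}\label{lem:convex}
There are $a,c_0>0$ such that for all $\eps\in(0,\frac12]$, $T>0$ and $s\in[0,T]$,
$$h_\eps(\pm s)\le c_0+\Big(1-\frac sT\Big)h_\eps(0)+\frac sT\,h_\eps(\pm T)+as(T-s).$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Write $\F=\F(X,D(A))$. By \eqref{eq:S}, for each $\sigma\in(0,1)$ the map $F\mapsto A^\sigma F(\sigma)$ is bounded from $\F$ to $X$. Call its norm $K(\sigma)$. For $F\in\F_0$, the vector $A^\sigma F(\sigma)$ depends continuously on $\sigma$. Hence $K$ is lower semicontinuous. By Baire's theorem, it is bounded by some $K_1\ge2$ on an interval $I=[\theta-\rho,\theta+\rho]\subset(0,1)$ with $\rho>0$.

For $F\in\F$ and $\Re z\in I$ put $\Psi_F(z)=A^{i\Im z-\eps}A^{\Re z}F(z)$. By vertical translation,
\begin{equation}\label{eq:Psi}
\|\Psi_F(z)\|\le K_1e^{h_\eps(\Im z)}\|F\|_\F,\qquad\Re z\in I.
\end{equation}
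If $F\in\F_0$, then $\Psi_F(z)=A^{z-1-\eps}AF(z)$ is holomorphic. By density and \eqref{eq:Psi}, for every $F\in\F$ the function $\Psi_F$ is continuous on $\{\Re z\in I\}$ and holomorphic in the interior.

The other inclusion in \eqref{eq:S} provides $K_2\ge1$ with the following property. For every unit vector $x\in X$ and every $s\in\R$ there is $F\in\F$ with $F(\theta+is)=A^{-\theta}x$ and $\|F\|_\F\le K_2$. For this $F$, and with $c_0=\log(K_1K_2)$, we have
\begin{equation}\label{eq:Psi2}
\Psi_F(\theta+is)=A^{is-\eps}x,\qquad \log\|\Psi_F(z)\|\le c_0+h_\eps(\Im z)\quad\text{for }\Re z\in I.
\end{equation}

\emph{Step 2.} We treat the plus sign; the minus sign is symmetric. Put $a=(c_0+1)/\rho^2$ and
$$b(s)=\Big(1-\frac sT\Big)h_\eps(0)+\frac sT\,h_\eps(T)+as(T-s).$$
Let $M$ be the maximum of $h_\eps-b$ on $[0,T]$, attained at $s$. For a unit vector $x$ choose $F$ as in \eqref{eq:Psi2}. The function
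$$U(z)=b(\Im z)+a(\Re z-\theta)^2$$
is harmonic. So $\log\|\Psi_F\|-U$ is subharmonic on the rectangle $I+i[0,T]$. By \eqref{eq:Psi2}, it is at most $c_0$ on the horizontal sides, and at most $c_0+M-a\rho^2=M-1$ on the vertical sides. The maximum principle gives
$$\log\|A^{is-\eps}x\|-b(s)\le\max\{c_0,M-1\}.$$
Taking the supremum over $x$ yields $M\le\max\{c_0,M-1\}$, and hence $M\le c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}{\rm (a)} and {\rm (b)}]
(a) Take $T=\sqrt{\log(1/\eps)}\ge\sqrt{\log 2}$. By \eqref{eq:trivial}, $h_\eps(0)\le C$ and $h_\eps(s)\le C+T^2+\pi|s|$. For $|s|\ge T$, the second estimate already gives $h_\eps(s)\le C+C|s|T$. For $|s|\le T$, Lemma \ref{lem:convex} gives
$$h_\eps(s)\le C+\frac{|s|}{T}(T^2+\pi T)+a|s|T\le C+C|s|T.$$

(b) By hypothesis and \eqref{eq:trivial}, $h_\eps(0)$ and $h_\eps(\pm T)$ are bounded above, uniformly in $\eps$. So $\|A^{is-\eps}\|\le C$ for $|s|\le T$, by Lemma \ref{lem:convex}. For $x\in D(A)$ we have $A^{is-\eps}x\to A^{is}x$ as $\eps\searrow0$. Since $A^{is}$ is closed, $\|A^{is}\|\le C$ for $|s|\le T$. The group law covers the remaining $s$.
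\end{proof}

\subsection{Optimality}
For a continuous function $q:\T\to[\frac14,\frac34]$, let $L_q$ be the Lebesgue space with variable exponent $1/q$. Its norm is
$$\|f\|_{L_q}=\inf\Big\{\lambda>0:\int_\T|f(t)/\lambda|^{1/q(t)}\,dt\le1\Big\}.$$
We need three facts about these spaces.
\begin{enumerate}[(a)]
\item For $(f,g)=\int_\T f\bar g$ one has $|(f,g)|\le2\|f\|_{L_q}\|g\|_{L_{1-q}}$, and the unit ball of $L_{1-q}$ is norming for $L_q$ up to a factor $2$, see \cite[Section 3.2]{DHHR}.
\item If $q$ is Lipschitz, then the Fourier partial sum operators are uniformly bounded on $L_q$, see \cite{Sh}. By modulation, so are the projections onto arbitrary finite intervals of frequencies.
\item $L_q$ has UMD, see \cite{LVY}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:3}{\rm (c)}]
\emph{Step 1.} Fix $q(t)=\frac12+\frac14\sin t$. For an integer $R\ge1$ put $N=2^{R^2}$. Let $X_R$ be the span of $\{e^{int}:0\le n<N\}$ in $L_q$, and let $P$ be the Fourier projection onto it. Define
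$$A_Re^{int}=e^{n/R}e^{int},\qquad\text{so that}\qquad A_R^{iy}f=f(\cdot+y/R),\quad y\in\R.$$
All constants below are independent of $R$.

By (b) and summation by parts, the norm of a Fourier multiplier on $X_R$ is controlled by the supremum and the variation of its symbol. Hence the $A_R$ are uniformly invertible and uniformly sectorial of every positive angle. So $A=\bigoplus_RA_R$ is sectorial on $X=(\bigoplus_RX_R)_{\ell^2}$, and $X$ has UMD by (c).

Complex interpolation commutes with $\ell^2$-sums, see \cite[Theorem 1.18.1]{Tr}. It therefore suffices to prove \eqref{eq:S} for $A_R$ with uniform constants. This is done in the next two steps.

\emph{Step 2.} Let $\tilde q\in\{q,1-q\}$, and let $f\in X_R$ with $\|f\|_{L_{\tilde q}}\le1$. We construct an entire function $G:\C\to X_R$ such that
\begin{equation}\label{eq:Gopt}
G(0)=f,\qquad \|A_R^{-iy}G(x+iy)\|_{L_{\tilde q}}\le Ce^{-y^2},\qquad |x|\le1,\quad y\in\R.
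\end{equation}
Put $g=\max\{1,|f|^{1/\tilde q}\}$. Then $|f|\le g^{\tilde q}\le g$ and $\int_\T g\le2$. Since $\|f\|_\infty\le N\|f\|_{L^1}\le2N$, we have
$$0\le\log g\le4\log(2N)\le8R^2.$$
By Taylor's formula and $|\tilde q''|\le\frac14$,
$$\tilde q(t)+\frac yR\,\tilde q'(t)\le\tilde q\Big(t+\frac yR\Big)+\frac{y^2}{8R^2}.$$
The $L^\infty(\T)$-valued entire function $G_0(z)=f\,g^{-iz\tilde q'/R}$ therefore satisfies
$$|G_0(x+iy)(t)|\le g(t)^{\tilde q(t)+y\tilde q'(t)/R}\le e^{y^2}g(t)^{\tilde q(t+y/R)}.$$
Replace $t$ by $t-y/R$ and use $\int_\T g\le2$. This gives $\|G_0(x+iy)(\cdot-y/R)\|_{L_{\tilde q}}\le2e^{y^2}$. The projection $P$ is bounded on $L_{\tilde q}$ and commutes with translations. Hence $G(z)=e^{2z^2}PG_0(z)$ satisfies \eqref{eq:Gopt}.

\emph{Step 3.} Let $\theta\in(0,1)$, and let $u\in X_R$ with $\|A_R^\theta u\|_{L_q}\le1$. Take $G$ from Step 2 for $f=A_R^\theta u$ and $\tilde q=q$. The function $F(z)=A_R^{-z}G(z-\theta)$ satisfies $F(\theta)=u$, and $\|F\|_\F\le C$ by \eqref{eq:Gopt}. This is one half of \eqref{eq:S}.

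For the other half, let $F\in\F(X_R,D(A_R))$ and let $f\in X_R$ with $\|f\|_{L_{1-q}}\le1$. Take $G$ from Step 2 for $\tilde q=1-q$. The function
$$\Phi(z)=\big(A_R^zF(z),G(\theta-\bar z)\big)$$
is holomorphic and bounded on the strip. For $j=0,1$,
$$|\Phi(j+iy)|=\big|\big(A_R^jF(j+iy),A_R^{-iy}G(\theta-j+iy)\big)\big|\le C\|F\|_\F.$$
By the three lines theorem, $|(A_R^\theta F(\theta),f)|\le C\|F\|_\F$. By (a) and the boundedness of $P$ on $L_{1-q}$, such $f$ are norming for $X_R$ up to a constant. Thus $\|A_R^\theta F(\theta)\|_{L_q}\le C\|F\|_\F$.

\emph{Step 4.} For $\tau\in\R$ let $f_\tau=P(N\one_{[\tau-1/N,\tau+1/N]})$. On this interval $N^{\tilde q(\tau)}\le2N^{\tilde q(t)}$, so that
$$\|f_\tau\|_{L_{\tilde q}}\le CN^{1-\tilde q(\tau)}.$$
For $0\le n<N$ we have $\wh{f_0}(n)\ge(\sin1)/\pi$, and hence $(f_0,f_0)\ge cN$. Since $A_R^if_{1/R}=f_0$,
$$cN\le(A_R^if_{1/R},f_0)\le C\|A_R^i\|\,N^{1-q(1/R)}N^{q(0)}.$$
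Consequently $\|A_R^i\|\ge cN^{\sin(1/R)/4}\ge c2^{R/8}$.

Given $\eps\in(0,\frac12]$, let $R$ be the integer part of $\sqrt{\log_2(1/\eps)}$. Then $\eps N\le1$. So the symbol of $A_R^\eps$ is increasing and bounded by $e$, and $\|A_R^\eps\|\le C$. We conclude that
\[\|A^{i-\eps}\|\ge\|A_R^i\|/\|A_R^\eps\|\ge c2^{R/8}\ge c\exp\big(c\sqrt{\log(1/\eps)}\big).\qedhere\]
\end{proof}

\begin{remark}
The space in this example is not an $L^p$-space. Whether the same rate can occur on $L^p$ is not decided here.
\end{remark}

\section{Vector-valued Sobolev and Bessel-potential spaces}\label{sec:UMD}

In this section $X$ is an arbitrary Banach space, $p\in(1,\infty)$, $w\in A_p$ and $s\in\R$. We treat two cases at once:
\begin{align*}
\cA&=H^{s,p}(\R^d,w;X),&\sigma(\lambda)&=|\lambda|^s,\\
\cA&=W^{s,p}(\R^d,w;X)\ \text{ with }s\in\N_0,&\sigma(\lambda)&=(i\lambda)^s.
\end{align*}
Fix an open ball $U\subset\R^d$ and a real function $\phi\in C_c^\infty(U)$ with $\int\phi^2=1$. For $\lambda\in\R$ put $\phi_\lambda(x)=e^{i\lambda x_1}\phi(x)$.

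\subsection{Transference from the torus}
For every $t\in\R$ we have
\begin{equation}\label{eq:asym}
|\lambda|^{-t}e^{-i\lambda x_1}J^t\phi_\lambda\to\phi\quad\text{in }\mathscr S(\R^d)\quad\text{as }|\lambda|\to\infty,
\end{equation}
and the left-hand side is bounded in $\mathscr S(\R^d)$ for $|\lambda|\ge1$. Indeed, its Fourier transform is $\wh\phi(\xi)$ multiplied by $|\lambda|^{-t}(1+|\xi+\lambda e_1|^2)^{t/2}$. This factor and each of its derivatives are bounded by $C(1+|\xi|)^{|t|}$, and they converge locally uniformly to those of the constant $1$. In the Sobolev case we use instead that
\begin{equation}\label{eq:parts}
(i\lambda)^kg(\phi_{-\lambda})=\int_Ue^{-i\lambda x_1}\partial_1^k(\phi g)\,dx,\qquad g\in W^{k,p}(U,w;X).
\end{equation}

For $\nu\in(0,\infty)^n$ we write $\nu\to\infty$ if $\nu_1\to\infty$ and $\nu_{k+1}/\nu_k\to\infty$ for $1\le k<n$. Put $\lambda_m=m\cdot\nu$ for $m\in\Z^n$. With $k(m)$ as in Section \ref{sec:Rbdd},
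\begin{equation}\label{eq:lac}
\lambda_m/\nu_{k(m)}\to m_{k(m)},\qquad|\lambda_m|\to\infty,\qquad m\neq0.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $u:\T^n\to X$ and $v:\T^n\to X^*$ be trigonometric polynomials with mean zero. Define
$$f_\nu=\sum_m\sigma(\lambda_m)^{-1}\phi_{\lambda_m}\wh u(m),\qquad \Lambda_\nu(g)=\sum_m\sigma(\lambda_m)\big\langle g(\phi_{-\lambda_m}),\wh v(-m)\big\rangle.$$
Then, with $C$ independent of $n$, $u$ and $v$,
$$\limsup_{\nu\to\infty}\|f_\nu\|_\cA\le C\|u\|_{L^p(\T^n;X)},\qquad\limsup_{\nu\to\infty}\|\Lambda_\nu\|_{\cA^*}\le C\|v\|_{L^{p'}(\T^n;X^*)}.$$
Moreover, $\sigma(\lambda_m)f_\nu(\phi_{-\lambda_m})\to\wh u(m)$ for every $m\neq0$.
\end{lemma}

\begin{proof}
For $\psi\in L^1(\R^d)$ and $\Theta\in C(\T^n)$ one has
\begin{equation}\label{eq:equi}
\int_{\R^d}\psi(x)\Theta(x_1\nu)\,dx\to\int_{\R^d}\psi\cdot\int_{\T^n}\Theta.
\end{equation}
For trigonometric polynomials $\Theta$ this follows from \eqref{eq:lac} and the Riemann--Lebesgue lemma. The general case follows by uniform approximation.

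In the $H$-case, \eqref{eq:asym} shows that $J^sf_\nu-\phi\,u(x_1\nu)\to0$ in $L^p(\R^d,w;X)$. It also shows that
$$\Lambda_\nu(g)=\int_{\R^d}\big\langle J^sg,\phi\,v(x_1\nu)+\eta_\nu\big\rangle\,dx,$$
where $\eta_\nu$ does not depend on $g$ and tends to zero in $L^{p'}(\R^d,w';X^*)$.

In the $W$-case, Leibniz' rule shows that $\partial_1^sf_\nu-\phi\,u(x_1\nu)$ tends to zero in $L^p(\R^d,w;X)$. So do all other derivatives of $f_\nu$ of order at most $s$. By \eqref{eq:parts},
$$\Lambda_\nu(g)=\int_U\langle\partial_1^s(\phi g),v(x_1\nu)\rangle\,dx.$$

In both cases the two estimates follow from H\"older's inequality and \eqref{eq:equi}, applied to $(\psi,\Theta)=(\one_Uw,\|u\|^p)$ and to $(\psi,\Theta)=(\one_Uw',\|v\|^{p'})$.

Finally,
$$\sigma(\lambda_m)f_\nu(\phi_{-\lambda_m})=\sum_l\frac{\sigma(\lambda_m)}{\sigma(\lambda_l)}\,\wh u(l)\int_{\R^d}\phi^2e^{i\lambda_{l-m}x_1}\,dx.$$
The term $l=m$ equals $\wh u(m)$. For $l\ne m$ the quotient is eventually bounded by $(1+|\lambda_{l-m}|)^{|s|}$, while the integral decays faster than every power of $|\lambda_{l-m}|$.
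\end{proof}

\subsection{Necessity of UMD}
Very little is needed about the two endpoint spaces. It is enough that their elements have Fourier coefficients with the appropriate decay.

\begin{proposition}\label{prop:UMD}
Let $s=(1-\theta)s_0+\theta s_1$ with $s_0<s_1$ and $\theta\in(0,1)$. Let $E_0$ and $E_1$ be Banach spaces which embed continuously into the $X$-valued distributions on an open set containing $U$, and put $E=[E_0,E_1]_\theta$. Assume the following.
\begin{enumerate}[\rm (i)]
\item $\|f(\phi_{-\lambda})\|_X\le C|\lambda|^{-s_j}\|f\|_{E_j}$ for $f\in E_j$, $|\lambda|\ge1$ and $j=0,1$.
\item Every $f\in C_c^\infty(U)\otimes X$ belongs to $E$, and $\|f\|_E\le C\|f\|_\cA$.
\item Every $f\in E$ agrees on $U$ with some $g\in\cA$ such that $\|g\|_\cA\le C\|f\|_E$.
\end{enumerate}
Then $X$ has {\rm UMD}.
\end{proposition}

\begin{proof}
Fix signs $\epsilon_1,\dots,\epsilon_n$, polynomials $u$ and $v$ as in Lemma \ref{lem:transfer}, and $\tau>0$. No constant below depends on these choices. Put $\delta=s_1-s_0$. We only consider $\nu$ with $|\lambda_m|\ge1$ for the finitely many $m$ which occur in $u$ and $v$.

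\emph{Step 1.} By (ii) there is $F\in\F(E_0,E_1)$ with $F(\theta)=f_\nu$ and $\|F\|_\F\le C\|f_\nu\|_\cA$. The $X$-valued functions
$$h_m(z)=|\lambda_m|^{\delta(z-\theta)}\sigma(\lambda_m)\,F(z)(\phi_{-\lambda_m})$$
are bounded and continuous on the strip, and holomorphic inside. On the line $\Re z=j$, the scalar factor has modulus $|\lambda_m|^{s_j}$. By (i) and the three lines theorem, $\|h_m(z)\|\le C\|F\|_\F$ on the whole strip. Cauchy's estimate for $h_m'$ on the line $\Re z=\theta$ now gives
\begin{equation}\label{eq:Lip}
\|h_m(\theta+i\tau)-h_m(\theta)\|\le C\tau\|f_\nu\|_\cA.
\end{equation}

\emph{Step 2.} By vertical translation, $\|F(\theta+i\tau)\|_E\le\|F\|_\F$. The functional $\Lambda_\nu$ only sees the restriction of its argument to $U$. Hence (iii) yields
$$\Big|\sum_m|\lambda_m|^{-i\delta\tau}\big\langle h_m(\theta+i\tau),\wh v(-m)\big\rangle\Big|=|\Lambda_\nu(F(\theta+i\tau))|\le C\|\Lambda_\nu\|_{\cA^*}\|f_\nu\|_\cA.$$
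Together with \eqref{eq:Lip} we obtain
\begin{equation}\label{eq:key}
\Big|\sum_m|\lambda_m|^{-i\delta\tau}\big\langle h_m(\theta),\wh v(-m)\big\rangle\Big|\le C\|f_\nu\|_\cA\Big(\|\Lambda_\nu\|_{\cA^*}+\tau\sum_m\|\wh v(m)\|\Big).
\end{equation}

\emph{Step 3.} For each $k$, the equation $\nu_k^{-i\delta\tau}=\epsilon_k$ has arbitrarily large positive solutions. We may thus let $\nu\to\infty$ through such solutions. By \eqref{eq:lac},
$$|\lambda_m|^{-i\delta\tau}\to\epsilon_{k(m)}|m_{k(m)}|^{-i\delta\tau}.$$
By Lemma \ref{lem:transfer}, $h_m(\theta)\to\wh u(m)$, and \eqref{eq:key} becomes
$$\Big|\sum_m\epsilon_{k(m)}|m_{k(m)}|^{-i\delta\tau}\langle\wh u(m),\wh v(-m)\rangle\Big|\le C\|u\|_{L^p}\Big(\|v\|_{L^{p'}}+\tau\sum_m\|\wh v(m)\|\Big).$$
The sums are finite, so we can let $\tau\searrow0$. The result is
$$\Big|\int_{\T^n}\langle T_\epsilon u,v\rangle\Big|\le C\|u\|_{L^p(\T^n;X)}\|v\|_{L^{p'}(\T^n;X^*)}.$$
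Since $T_\epsilon u$ has mean zero, the restriction on the mean of $v$ can be dropped at the cost of a factor $2$. The $X^*$-valued trigonometric polynomials are norming for $L^p(\T^n;X)$. This proves \eqref{eq:UMD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4} and Corollary \ref{cor:bc}]
If $X$ has UMD, then the identities in Theorem \ref{thm:4} hold by \cite[Propositions 3.2 and 3.7]{MV}.

Conversely, suppose one of them holds. Then $E=\cA$, so (ii) and (iii) of Proposition \ref{prop:UMD} are satisfied. If $E_j$ is a Bessel-potential space, then
$$\|f(\phi_{-\lambda})\|_X\le\|f\|_{E_j}\|J^{-s_j}\phi_{-\lambda}\|_{L^{p'}(\R^d,w')}\le C|\lambda|^{-s_j}\|f\|_{E_j}$$
by the bound accompanying \eqref{eq:asym}. If $E_j$ is a Sobolev space, then the same estimate follows from \eqref{eq:parts}. So (i) holds as well, and $X$ has UMD.

For the corollary, take $U=(1,2)$, $s_0=0$, $s_1=1$ and $\cA=H^{\theta,p}(\R,w_\gamma;X)$. Condition (i) follows from \eqref{eq:parts}. The space $H_0^{\theta,p}(\R_+,w_\gamma;X)$ contains $C_c^\infty(U)\otimes X$ and carries the quotient norm induced by $\cA$. This gives (ii) and (iii).
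\end{proof}

\begin{remark}
The endpoint spaces enter only through condition (i). They may therefore have other integrability exponents and other Muckenhoupt weights than $\cA$. They may also live on any open set and be subject to any boundary conditions.
\end{remark}

\end{document}
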